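\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem.}\ }

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ox}{\otimes}
\newcommand{\iso}{\cong}

\title{Maps and Comonoid Homomorphisms\\ into Frobenius Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cartesian bicategory, every 2-cell between comonoid homomorphisms with
Frobenius codomain is invertible. A short proof of this fact yields both
theorems of Walters and Wood on Frobenius objects, with no coherence
equations to verify.
\end{abstract}

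\section{Introduction}

Cartesian bicategories began, in the work of Carboni and Walters \cite{cw},
as a locally ordered setting for the calculus of relations. Spans and
profunctors came within the theory when Carboni, Kelly, Walters, and Wood
\cite{ckww} removed the restriction to ordered homs. In both settings, an
object is called Frobenius when its diagonal and the right adjoint of its
diagonal satisfy the Frobenius law.

Walters and Wood \cite{ww} proved two theorems about such objects: (i) an
arrow $R$ between Frobenius objects is a map (has a right adjoint) exactly
when it is a comonoid homomorphism, the right adjoint then being the
transpose $R^\circ$; and (ii) the maps from an arbitrary object to a
Frobenius object form a groupoid. In the locally ordered case, treated in
\cite[Section 2]{cw}, the main implication of (i) amounts to finding 2-cells
$1\to R^\circ R$ and $RR^\circ\to1$. In general the difficulty lies in the
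triangle identities. In \cite{ww} each Frobenius object is given a coherent
self-duality, $R$ is shown to be compatible with these dualities, and the
identities are then checked by pasting. Theorem (ii) is proved separately,
with a calculus of elements modelled on profunctors.

Later treatments pass through more general theories. L\'opez Franco, Street,
and Wood \cite{lsw} recover (ii) from their study of exact pairings for
pseudomonoids. Neuhauser \cite[Section 3.4]{neu} shows that a morphism of
rigid algebras in a monoidal 2-category is itself a rigid algebra in a lax
arrow 2-category. From this it is deduced first that such a morphism is
adjoint to its transpose, and then that the algebra 2-cells between such
morphisms are invertible; here both domain and codomain are rigid. For
adjoints of morphisms of rigid algebras see also Ramzi
\cite[Lemma 1.17]{ram}.

The proof given here is special to cartesian bicategories, and exploits the
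products in their hom-categories. We prove (ii) first, and for comonoid
homomorphisms instead of maps. This takes one chain of natural isomorphisms
and a diagonal filler for one square. It follows that, for a comonoid
homomorphism $R$ between Frobenius objects, all endomorphisms of $R$ and of
$R^\circ$ are invertible. Consequently \emph{any} 2-cells $1\to R^\circ R$
and $RR^\circ\to1$ can be corrected to an adjunction, and the locally ordered
argument for (i) suffices in general. At no point do we need to know which
2-cell a construction involving $\ox$ has produced. The only results we
assume about cartesian bicategories are the basic ones of \cite{ckww}
recalled in \ref{cart}.

\section{Preliminaries}

\para\label{cart}
Let $\bB$ be a bicategory and $\bM=\mathrm{Map}\,\bB$ its locally full
subbicategory of maps. A right adjoint of a map $f$ is denoted $f^*$. Suppose
that $\bM$ has finite products, with projections $p,r$, diagonals $d=d_X$,
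terminal object $I$, and maps $t=t_X\colon X\to I$. Suppose also that every
hom-category of $\bB$ has finite products, written $\wedge$ and $\top$. The
formulas
\[
X\ox Y=X\times Y,\qquad R\ox S=p^*Rp\wedge r^*Sr
\]
and the arrow $\top\colon I\to I$ then define lax functors
$\bB\times\bB\to\bB$ and $\mathbf 1\to\bB$. One calls $\bB$ \emph{cartesian}
if both are pseudofunctors, so that in particular $1_I$ is terminal in
$\bB(I,I)$. From now on $\bB$ is cartesian.

By \cite{ckww}, $(\bB,\ox,I)$ is a symmetric monoidal bicategory and the
inclusion $\bM\to\bB$ is strong monoidal, the canonical comparison
$f\times g\to f\ox g$ being invertible for all maps $f,g$. Hence
\begin{equation}\label{comonoid}
\begin{gathered}
(d\ox1)d\iso(1\ox d)d,\qquad (t\ox1)d\iso1\iso(1\ox t)d,\\
d^*(t^*\ox1)\iso1\iso d^*(1\ox t^*),
\end{gathered}
\end{equation}
where the second line is obtained by taking right adjoints.

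Here and below we omit the associativity and unit equivalences of $\ox$, as
the coherence theorem of \cite{gps} permits. They are pseudonatural, so
restoring them only adds natural isomorphisms to the chains of isomorphisms
that we write. An object's name may stand for its identity arrow, and a dot
denotes vertical composition of 2-cells.

\para\label{local}
For maps $f$ and $u$, the functor $u^*(-)f$ has the left adjoint $u(-)f^*$
and so preserves finite products. Applying $d^*(-)d$ to the formula for
$R\ox S$ and using $pd\iso1\iso rd$, we find
\begin{equation}\label{meet}
R\wedge S\iso d^*(R\ox S)d,
\end{equation}
naturally in the parallel arrows $R$ and $S$. Applying $(-)t_X$ to $1_I$, we
find that $t_X$ is terminal in $\bB(X,I)$.

\para\label{homs}
Each arrow $R\colon X\to A$ comes with 2-cells
\[
\tilde d_R\colon d_AR\to(R\ox R)d_X,\qquad \tilde t_R\colon t_AR\to t_X.
\]
The codomain of $\tilde d_R$ is the product $p^*R\wedge r^*R$, and its two
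components are the mates of $pd_AR\iso R$ and $rd_AR\iso R$. The codomain of
$\tilde t_R$ is terminal. The arrow $R$ is a \emph{comonoid homomorphism} if
both 2-cells are invertible.

Every map $f$ is a comonoid homomorphism. Indeed, comparing components shows
that $\tilde d_f$ is the pseudonaturality isomorphism $df\iso(f\times f)d$ of
$\bM$ followed by the comparison $(f\times f)d\iso(f\ox f)d$, while
$\tilde t_f$ is a 2-cell between maps into the terminal object of $\bM$.

Of a comonoid homomorphism we shall use only the following property:
\begin{equation}\label{H}\tag{H}
\text{there exist isomorphisms}\quad
d_AR\iso(R\ox R)d_X\quad\text{and}\quad t_AR\iso t_X.
\end{equation}

The next lemma holds in any bicategory. The idempotent in its proof is a
well-known observation of Par\'e \cite[Exercise IV.1.4]{mac}.

\begin{lemma}\label{adj}
Let $R\colon X\to A$ and $Q\colon A\to X$ be arrows such that all 2-cells
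$R\to R$ and $Q\to Q$ are invertible. If there exist 2-cells
$\eta\colon1_X\to QR$ and $\epsilon\colon RQ\to1_A$, then $R\dashv Q$.
\end{lemma}

\begin{proof}
The 2-cell $a=\epsilon R\cdot R\eta\colon R\to R$ is invertible, and
$a^{-1}QR\cdot R\eta=R\eta\cdot a^{-1}$ by interchange. After replacing
$\epsilon$ by $\epsilon\cdot a^{-1}Q$ we therefore have
$\epsilon R\cdot R\eta=1_R$. Now put $b=Q\epsilon\cdot\eta Q\colon Q\to Q$.
By interchange again,
\[
b\cdot b
=Q\epsilon\cdot QRQ\epsilon\cdot\eta QRQ\cdot\eta Q
=Q\epsilon\cdot Q(\epsilon R\cdot R\eta)Q\cdot\eta Q
=b.
\]
Since $b$ is invertible, $b=1_Q$.
\end{proof}

\section{Comonoid Homomorphisms into Frobenius Objects}

\begin{definition}
Following \cite{ww}, call an object $A$ \emph{Frobenius} if the mates
\[
dd^*\to(d^*\ox1)(1\ox d)\qquad\text{and}\qquad dd^*\to(1\ox d^*)(d\ox1)
\]
of the coassociativity isomorphism of $d=d_A$ and of its inverse are both
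invertible. We put
\[
N=N_A=dt^*\colon I\to A\ox A,\qquad E=E_A=td^*\colon A\ox A\to I.
\]
For $R\colon X\to A$, with $X$ and $A$ Frobenius, the \emph{transpose} of $R$
is
\[
R^\circ=(X\ox E_A)(X\ox R\ox A)(N_X\ox A)\colon A\to X.
\]
\end{definition}

We begin with the usual self-duality of a Frobenius algebra, as in
\cite{cw}. No equations between the isomorphisms are claimed or needed.

\begin{lemma}\label{dual}
For a Frobenius object $A$ there are isomorphisms
\begin{gather}
(E\ox1)(1\ox d)\iso d^*\iso(1\ox E)(d\ox1),\label{mult}\\
(E\ox1)(1\ox N)\iso1_A\iso(1\ox E)(N\ox1).\label{snake}
\end{gather}
If $X$ is also Frobenius, then $(-)^\circ\colon\bB(X,A)\to\bB(A,X)$ is an
equivalence of categories.
\end{lemma}

\begin{proof}
By the Frobenius condition and (\ref{comonoid}),
\[
(E\ox1)(1\ox d)\iso(t\ox1)(d^*\ox1)(1\ox d)\iso(t\ox1)dd^*\iso d^*.
\]
Precomposing with $1\ox t^*$ gives $(E\ox1)(1\ox N)\iso1_A$. The other halves
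of (\ref{mult}) and (\ref{snake}) follow in the same way, with the order of
the tensor factors reversed.

Up to natural isomorphism, $(-)^\circ$ is the composite of the functors
\begin{align*}
\bB(X,A)&\to\bB(X\ox A,I), & R&\mapsto E_A(R\ox A),\\
\bB(X\ox A,I)&\to\bB(A,X), & P&\mapsto(X\ox P)(N_X\ox A).
\end{align*}
The second has the pseudo-inverse $Q\mapsto E_X(X\ox Q)$, because
functoriality of $\ox$ and (\ref{snake}) give natural isomorphisms
\begin{gather*}
E_X(X\ox X\ox P)(X\ox N_X\ox A)
   \iso P(E_X\ox X\ox A)(X\ox N_X\ox A)\iso P,\\
(X\ox E_X)(X\ox X\ox Q)(N_X\ox A)\iso(X\ox E_X)(N_X\ox X)Q\iso Q.
\end{gather*}
The same calculation, with $X$ and $A$ exchanged and the tensor factors
reversed, shows that the first is an equivalence.
\end{proof}

\para
A relation contained in a partial function $S$ is the restriction of $S$ to
the domain of that relation. The next lemma is a form of this familiar fact
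(see \cite{fs} for its relational setting), with $t(W\wedge S)$ playing the
part of the domain of $W\wedge S$. For a group $G$ acting on a set $W$ and on
$S=G$, it is the shear isomorphism between the diagonal action on $W\times G$
and the action on the second factor alone. Isomorphisms of a similar shape,
for naturally Frobenius map-monoidales, are noted by B\"ohm and Lack
\cite[Section 3]{bl}.

\begin{lemma}\label{restrict}
Let $A$ be Frobenius, let $T$ be any object, and let $S\colon T\to A$ satisfy
\eqref{H}. There is an isomorphism
\[
W\wedge S\iso\bigl(t_A^*t_A(W\wedge S)\bigr)\wedge S,
\]
natural in $W\in\bB(T,A)$.
\end{lemma}

\begin{proof}
Fix an isomorphism $dS\iso(S\ox S)d$. Using functoriality of $\ox$
throughout, we have
\begin{align*}
W\wedge S
&\iso d^*(W\ox S)d                        &&\text{by (\ref{meet})}\\
&\iso (E\ox A)(W\ox dS)d                  &&\text{by (\ref{mult})}\\
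&\iso (E\ox A)(W\ox S\ox S)(T\ox d)d      &&\text{by \eqref{H}}\\
&\iso (E\ox A)(W\ox S\ox S)(d\ox T)d      &&\text{by (\ref{comonoid})}\\
&\iso \bigl(t(W\wedge S)\ox S\bigr)d      &&\text{by $E=td^*$ and (\ref{meet})}\\
&\iso d^*\bigl(t^*t(W\wedge S)\ox S\bigr)d&&\text{by (\ref{comonoid})}\\
&\iso \bigl(t^*t(W\wedge S)\bigr)\wedge S &&\text{by (\ref{meet}).}
\end{align*}
Each step is composed of instances of (\ref{meet}), constraints of the
monoidal bicategory $\bB$, and fixed isomorphisms not involving $W$, suitably
tensored and whiskered. All of these are natural in $W$.
\end{proof}

\begin{proposition}\label{key}
Let $A$ be Frobenius, let $T$ be any object, and let $R,S\colon T\to A$
satisfy \eqref{H}. Then every 2-cell $\alpha\colon R\to S$ is invertible.
\end{proposition}

\begin{proof}
We work in the category $\bB(T,A)$ and write $t=t_A$. Let $\mathcal L$ be the
class of morphisms $\phi\colon U\to V$ with the right lifting property with
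respect to $\alpha$: whenever $u\colon R\to U$ and $v\colon S\to V$ satisfy
$\phi\cdot u=v\cdot\alpha$, there is a $w\colon S\to U$ with
$w\cdot\alpha=u$ and $\phi\cdot w=v$. This class contains the identities and
is closed under isomorphism in the arrow category. It is also closed under
$\wedge$, since fillers can be chosen componentwise.

By \eqref{H} and \ref{local}, both $tR$ and $tS$ are terminal in $\bB(T,I)$,
so $t\alpha$ is invertible. Hence $t^*\kappa\in\mathcal L$ for every morphism
$\kappa$ of $\bB(T,I)$: under $t\dashv t^*$, a lifting problem of $\alpha$
against $t^*\kappa$ corresponds to one of the isomorphism $t\alpha$ against
$\kappa$.

By the naturality in Lemma \ref{restrict}, $\alpha\wedge1_S$ is isomorphic in
the arrow category to $(t^*\kappa)\wedge1_S$, where
$\kappa=t(\alpha\wedge1_S)$. Thus $\alpha\wedge1_S\in\mathcal L$, and the
commutative square
\[
\begin{CD}
R @>{(1_R,\alpha)}>> R\wedge S\\
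@V{\alpha}VV @VV{\alpha\wedge1_S}V\\
S @>>{(1_S,1_S)}> S\wedge S
\end{CD}
\]
has a diagonal filler $(\beta,\gamma)\colon S\to R\wedge S$. On first
components, its two triangles read $\beta\cdot\alpha=1_R$ and
$\alpha\cdot\beta=1_S$.
\end{proof}

We can now prove the two theorems of \cite{ww}. Condition (4) below is an
addition to their statement; it shows that the isomorphisms in (2) need not
be the canonical ones.

\begin{theorem}\label{maps}
Let $X$ and $A$ be Frobenius objects of a cartesian bicategory. These
conditions on an arrow $R\colon X\to A$ are equivalent:
\begin{enumerate}
\item[(1)] $R$ is a map;
\item[(2)] $R$ is a comonoid homomorphism;
\item[(3)] $R\dashv R^\circ$;
\item[(4)] $R$ satisfies \eqref{H}.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw in \ref{homs} that (1) implies (2). That (2) implies (4), and that (3)
implies (1), is immediate from the definitions. We assume (4) and prove (3)
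by means of Lemma \ref{adj}.

Every 2-cell $R\to R$ is invertible by Proposition \ref{key}. So is every
2-cell $R^\circ\to R^\circ$, because $(-)^\circ$ is fully faithful by Lemma
\ref{dual}. It remains to find some 2-cells $1_X\to R^\circ R$ and
$RR^\circ\to1_A$, and for this we follow \cite{cw} and \cite{ww}. The
isomorphisms \eqref{H} have mates $Rd_X^*\to d_A^*(R\ox R)$ and
$Rt_X^*\to t_A^*$, which give
\begin{gather*}
E_X=t_Xd_X^*\iso t_ARd_X^*\longrightarrow t_Ad_A^*(R\ox R)=E_A(R\ox R),\\
(R\ox R)N_X=(R\ox R)d_Xt_X^*\iso d_ARt_X^*\longrightarrow d_At_A^*=N_A.
\end{gather*}
With (\ref{snake}) and functoriality of $\ox$, these in turn give
\begin{gather*}
1_X\iso(X\ox E_X)(N_X\ox X)\longrightarrow
  \bigl(X\ox E_A(R\ox R)\bigr)(N_X\ox X)\iso R^\circ R,\\
RR^\circ\iso(A\ox E_A)\bigl((R\ox R)N_X\ox A\bigr)\longrightarrow
  (A\ox E_A)(N_A\ox A)\iso1_A.
\end{gather*}
Hence $R\dashv R^\circ$.
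\end{proof}

\begin{theorem}\label{groupoid}
Let $T$ and $A$ be objects of a cartesian bicategory $\bB$, with $A$
Frobenius. Then $\mathrm{Map}(\bB)(T,A)$ is a groupoid.
\end{theorem}

\begin{proof}
This category is a full subcategory of $\bB(T,A)$, and its objects satisfy
\eqref{H} by \ref{homs}. Apply Proposition \ref{key}.
\end{proof}

\end{document}
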